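\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ent}{\mathcal{E}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}

\title{On the sharp range of the zero-noise limit for SDE's with singular times}
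\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the configurations of singular times for which the zero-noise limit of an SDE with $BV$ drift selects a unique measure on integral curves. Selection holds if every time at which the $BV$ norm is non-integrable from the right strictly precedes every time at which it is non-integrable from the left. In dimension at least two, every other configuration admits a H\"older continuous counterexample. The drift need only be integrable, with Ambrosio's one-sided assumptions on its divergence, and the convergence holds conditionally on the noise. It does not hold conditionally on the initial datum. For the Depauw vector field, the laws of the solutions issued from almost every point diverge along any given vanishing sequence of intensities $\nu$. Convergence is restored exactly when the starting point is randomised on a scale much larger than $\nu^2$.
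\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\nu\downarrow0$ in the equation
\begin{equation}\label{SDE}\tag{SDE}
X^\nu_t=X_0+\int_0^tb(s,X^\nu_s)\,ds+\nu W_t,\qquad t\in[0,T],
\end{equation}
where $b:[0,T]\times\T^d\to\R^d$ is a rough Borel vector field and $W$ is a Brownian motion in $\R^d$. The limit is expected to be carried by the following paths.

\begin{definition}
The integral curves of $b$ are the continuous paths $\gamma:[0,T]\to\T^d$ along which $b$ is integrable and which satisfy $\gamma(t)=\gamma(0)+\int_0^tb(s,\gamma(s))\,ds$ for all $t$.
\end{definition}

When many integral curves leave the same point, one would like the noise to single out a probability measure on them. Bafico and Baldi \cite{BB} obtained such a selection at Peano points in dimension one. In the setting of DiPerna and Lions \cite{DL} and of Ambrosio \cite{Amb}, where $b\in L^1_tBV_x$, the limit is the regular Lagrangian flow. Depauw \cite{Dep} showed that this theory breaks down if the $BV$ norm fails to be integrable at a single time.

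Our starting point is the following theorem of Pitcho \cite{P2}. Suppose that $b$ is divergence-free, that $X_0$ is uniformly distributed, and that
\begin{equation}\label{PS}
b\in L^1_{loc}((0,T];BV(\T^d;\R^d))\cap L^q((0,T);L^p(\T^d;\R^d)),\qquad \frac dp+\frac2q<1 .
\end{equation}
Then the law of $X^\nu$ converges, and for Depauw's vector field the limit is not induced by a flow map. The limit is the unique incompressible measure on integral curves, studied in \cite{P1}. An Eulerian counterpart for $b\in L^2$ is due to Mescolini, Pitcho and Sorella \cite{MPS}.

Singular times inside $(0,T)$ can destroy selection. Colombo, Crippa and Sorella \cite{CCS} gave a H\"older continuous example with a single such time. Further examples are due to Huysmans and Titi \cite{HT}, and to Galeati, Giovagnini and Sorella \cite{GGS}, who treat many noises. For divergence-free fields with a closed countable set of singular times, Pitcho \cite{P3} recently proved that exactly one incompressible measure on integral curves is Markovian. As he points out, vanishing noise need not select it.

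Two questions are raised in \cite{P2}: what are the minimal assumptions on $b$ for the zero-noise limit to be unique, and can the convergence be strengthened? We give a sharp answer to the first in terms of the singular times of $b$. For the second, we show that one may condition on the noise but not on the initial datum.

\subsection{Notations and conventions}
We write $\T^d=\R^d/\Z^d$, and identities between points of $\T^d$ hold modulo $\Z^d$. The space $\Gamma_T=C([0,T];\T^d)$ carries the uniform distance $\mathsf d$, and $e_t(\gamma)=\gamma(t)$. Measures converge in the narrow sense. We let $\mathcal W$ be the space of continuous $w:[0,T]\to\R^d$ with $w_0=0$, and $\mathbb W$ the Wiener measure on it. The norm of $L^p(\T^d)$ is $\|\cdot\|_p$. The letter $C$ denotes constants which may change from line to line.

\subsection{Review of SDE theory}\label{sec:review}
A weak solution of \eqref{SDE} is a pair $(X^\nu,W)$ which satisfies the equation and is adapted to a filtration for which $W$ is a Brownian motion. By Girsanov's theorem, two weak solutions with the same initial law, both satisfying
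\begin{equation}\label{energy}
\int_0^T|b(s,X^\nu_s)|^2ds<+\infty\quad\text{almost surely},
\end{equation}
have the same joint law \cite[Proposition 5.3.10]{KS}. For bounded $b$, and more generally under the integrability condition in \eqref{PS}, there is a unique strong solution satisfying \eqref{energy}; see \cite{Ver,KR,FF}. If in addition $\div b=0$, it leaves $\Leb d$ invariant, as recalled in \cite{P2}. As in \cite{P2}, a \emph{zero-noise flow} is a limit point of $\Law(X^\nu)$ as $\nu\downarrow0$, with $X_0$ uniform.

\subsection{Singular times and admissible solutions}
Our standing assumption is
\begin{equation}\label{A}\tag{A}
|b|,\ \div b\in L^1((0,T)\times\T^d),\qquad M:=\exp\int_0^T\|[\div b(t,\cdot)]^-\|_\infty\,dt<+\infty .
\end{equation}
We call an interval $[s,t]\subset[0,T]$ \emph{regular} if $b\in L^1((s,t);BV(\T^d;\R^d))$, and we set
\begin{align*}
\Sigma^-&:=\{t\in(0,T]:\ [t-\delta,t]\text{ is regular for no }\delta>0\},\\
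\Sigma^+&:=\{t\in[0,T):\ [t,t+\delta]\text{ is regular for no }\delta>0\}.
\end{align*}
Informally, trajectories may merge at the times of $\Sigma^-$ and branch at the times of $\Sigma^+$. The decisive condition is that all branching occurs strictly before any merging:
\begin{equation}\label{O}\tag{O}
s<t\qquad\text{for all }s\in\Sigma^+\text{ and }t\in\Sigma^- .
\end{equation}
Both sets may be infinite. Under \eqref{PS} we have $\Sigma^+\subset\{0\}$ and $\Sigma^-=\emptyset$.

Under \eqref{A} alone, solutions of \eqref{SDE} need to be specified, and incompressibility is not available. We replace it by an entropy inequality.

\begin{definition}\label{def:adm}
Let $X$ and $Z$ be random elements of $\Gamma_T$ and $\mathcal W$. We say that $X$ is an \emph{admissible solution} with drift $b$ and noise $Z$ if:
\begin{enumerate}
\item almost surely, $b$ is integrable along $X$ and $X_t=X_0+\int_0^tb(s,X_s)\,ds+Z_t$ for all $t$;
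\item each $X_t$ has a density $\rho_t$, with $\rho_0=1$ and $\sup_t\|\rho_t\|_\infty<+\infty$;
\item for all $t\in[0,T]$,
\begin{equation}\label{ent}
\Ent_\rho(t):=\int_{\T^d}\rho_t\log\rho_t\,dx+\int_0^t\!\!\int_{\T^d}\rho_s\div b\,dx\,ds\le0 .
\end{equation}
\end{enumerate}
If $Z=w$ is deterministic, the law of $X$ is called an \emph{admissible flow} of $(b,w)$.
\end{definition}

No independence or adaptedness is required. For smooth $b$, the classical flow satisfies \eqref{ent} with equality. If $\div b=0$, then by Jensen's inequality (ii) and (iii) just say that $\rho_t=1$ for all $t$.

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Consider a Borel vector field $b$ satisfying \eqref{A} and \eqref{O}.
\begin{enumerate}
\item For every $w\in\mathcal W$, there is a unique admissible flow $\eta^w$ of $(b,w)$. Its densities are bounded by $M$, it depends continuously on $w$, and it is unaffected by changing $b$ on a null set. We write $\eta:=\eta^0$.
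\item Let $b_n\to b$ and $\div b_n\to\div b$ in $L^1((0,T)\times\T^d)$. Let $X^n$ be admissible solutions with drift $b_n$, noise $Z^n$ and uniformly bounded densities. If $\sup_t|Z^n_t|\to0$ in probability, then $\Law(X^n)\to\eta$.
\item For $\nu>0$, the measure $\eta^{\nu w}(d\gamma)\mathbb W(dw)$ is the law of a weak solution $(X^\nu,W)$ of \eqref{SDE}, and $X^\nu$ is admissible. If $b\in L^2$, it is the only weak solution, up to law, with $X_0$ uniform that satisfies \eqref{energy}. We have $\Law(X^\nu)\to\eta$ as $\nu\downarrow0$. Moreover, for every $w\in\mathcal W$, $f\in L^1(\T^d)$ and $\Phi\in C_b(\Gamma_T)$,
\begin{equation}\label{quenched}
\lim_{\nu\downarrow0}\int f(\gamma(0))\Phi(\gamma)\,\eta^{\nu w}(d\gamma)=\int f(\gamma(0))\Phi(\gamma)\,\eta(d\gamma).
\end{equation}
\item If $\Sigma^+\subset[0,t_*)$ and $\Sigma^-\subset(t_*,T]$ for some $t_*\in[0,T]$, there is a Borel family $\{\gamma_y\}_{y\in\T^d}$ in $\Gamma_T$ such that $\gamma=\gamma_{\gamma(t_*)}$ for $\eta$-a.e.\ $\gamma$. For every sequence as in (ii), $\mathsf d(X^n,\gamma_{X^n_{t_*}})\to0$ in probability.
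\end{enumerate}
\end{theorem}

The vector fields of \cite{P2} lie in $L^2$, so for them $X^\nu$ has the law of the strong solution. Let $\{\eta_x\}$ be the disintegration of $\eta$ with respect to $e_0$. Part (iv) with $t_*=T$ gives the representation $\eta_x=\int\delta_{\gamma_y}\,(e_T)_\#\eta_x(dy)$ of \cite{P2}. Thus Theorem \ref{thm:main} removes the Prodi--Serrin condition and incompressibility, and it allows singular times in the interior. By \eqref{quenched}, convergence holds for each fixed noise path and each absolutely continuous initial law. In particular, the limit is the same for every continuous additive noise independent of $X_0$, such as fractional Brownian motion.

Condition \eqref{O} cannot be relaxed.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $0<t_-\le t_+<T$. There is a divergence-free vector field $b\in\bigcap_{\alpha<1}C^\alpha([0,T]\times\T^d;\R^d)$, vanishing for $t\in[t_-,t_+]$ and smooth for $t\notin\{t_-,t_+\}$, which has at least two zero-noise flows.
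\end{theorem}

For $t_-=t_+$ and a fixed exponent $\alpha$, this is known from \cite{CCS,GGS}. The new case is $t_-<t_+$, where each singular time is one-sided and is harmless on its own. Since the example has $\Sigma^\pm\subset\{t_\pm\}$, the two theorems give the following characterisation.

\begin{corollary}\label{cor:iff}
Let $d\ge2$, $A^-\subset(0,T]$ and $A^+\subset[0,T)$. All bounded divergence-free vector fields with $\Sigma^\pm\subset A^\pm$ have a unique zero-noise flow if and only if $s<t$ for all $s\in A^+$ and $t\in A^-$.
\end{corollary}

The strongest statement one could hope for is that the law of the solution issued from $x$ converges to $\eta_x$ for almost every $x$. This is false, already for the Depauw vector field $b_{DP}$ (see Section \ref{sec:dep}), and we can say exactly how much randomness is needed.

\begin{theorem}\label{thm:dep}
Let $b=b_{DP}$, and let $\nu_n>0$ and $\e_n\ge0$ tend to zero. Let $Q_{n,x}$ be the law of the solution of \eqref{SDE} with $\nu=\nu_n$ and $X_0=x+\e_nG$, where $G$ is a standard Gaussian vector independent of $W$.
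\begin{enumerate}
\item If $\e_n/\nu_n^2\to+\infty$, then $Q_{n,x}\to\eta_x$ in measure with respect to $x\in\T^2$.
\item Otherwise, and in particular if $\e_n=0$, the sequence $(Q_{n,x})_n$ has no limit for $\Leb2$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

It follows that for $b_{DP}$, with $X_0$ uniform, no sequence $X^{\nu_n}$ converges in probability. Otherwise the conditional laws given $X_0=x$ would converge for a.e.\ $x$ along a subsequence. Divergence from fixed starting points also occurs in \cite{GGS}, for a field along which selection fails altogether. Here it occurs although the zero-noise flow is unique.

Corollary \ref{cor:iff} is a statement about classes of vector fields, and we do not claim that \eqref{O} is necessary for an individual field. Likewise, we prove the threshold $\nu^2$ only for $b_{DP}$.

\subsection{Our argument and organisation of this paper}
As in \cite{P2}, we combine compactness with a uniqueness theorem for the limit. Inequality \eqref{ent} survives narrow limits. Up to the first merging time, lower semicontinuity forces it to be an equality, and strict convexity then determines the densities. Before that time the past of a curve is a function of its position, and after it the future is. Lower semicontinuity and strict convexity of entropies are used in a related way in \cite{P3} for divergence-free fields, where uniqueness of the incompressible measure is also shown when only the endpoints are singular. The criterion there is monotonicity of the entropy, which may be lost in the zero-noise limit. This is why we compare only with the initial time. Freezing the noise path is an idea already used in the DiPerna--Lions setting, see \cite{Gal}.

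The example of Theorem \ref{thm:sharp} is a reflected cascade of alternating shears, following \cite{CCS}. That noise averages out fine shears is also exploited in \cite{HT,GGS}. Theorem \ref{thm:dep} rests on a vanishing viscosity estimate and on the Dirichlet quotient method for backward uniqueness \cite{BT}. Sections \ref{sec:main}, \ref{sec:sharp} and \ref{sec:point} contain the proofs of the three theorems, in this order.

\section{Existence and uniqueness of the zero-noise flow}\label{sec:main}

\subsection{Existence of admissible flows}
Condition \eqref{O} is not used in this subsection.

\begin{proposition}\label{prop:comp}
Let $b_n\to b$ and $\div b_n\to\div b$ in $L^1$, and let $w\in\mathcal W$. Consider admissible solutions $X^n$ with drift $b_n$, noise $Z^n$ and densities $\rho^n_t\le K$. Assume that $\sup_t|Z^n_t-w_t|\to0$ in probability. Then $\{\Law(X^n)\}$ is relatively compact, and each limit point is an admissible flow of $(b,w)$ with densities bounded by $K$.
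\end{proposition}

\begin{proof}
\textbf{Step 1.} (Compactness) By the de la Vall\'ee Poussin criterion, there is an increasing convex superlinear $\Theta\ge0$ with $\sup_n\iint\Theta(|b_n|)<+\infty$. The paths $Y^n:=X^n-Z^n$ are absolutely continuous, and
\[
\E\int_0^T\Theta(|\dot Y^n_t|)\,dt\le K\iint\Theta(|b_n|)\le C .
\]
The sets $\{\gamma:\int_0^T\Theta(|\dot\gamma|)\le R\}$ are equicontinuous, so the laws of $Y^n$ are tight. As $\mathsf d(X^n,Y^n+w)\to0$ in probability, the laws of $X^n$ are relatively compact. We pass to a subsequence converging to some $\mu$.

\textbf{Step 2.} (Densities) For every $t$, we have $(e_t)_\#\mu=\rho_t\Leb d$ with $\rho_t\le K$ and $\rho^n_t\to\rho_t$ weakly-$*$. In particular $\rho_0=1$. The first term in \eqref{ent} is convex, hence lower semicontinuous. The second converges, because $\div b_n\to\div b$ strongly. Thus $\Ent_\rho\le0$.

\textbf{Step 3.} (The equation) By Step 2, $b$ is integrable along $\mu$-a.e.\ path. For a vector field $c$, put
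\[
\Phi_c(\gamma):=\sup_t\dist\Big(\gamma(t),\,\gamma(0)+\int_0^tc(s,\gamma(s))\,ds+w_t\Big).
\]
If $c$ is continuous, then $\Phi_c\in C_b(\Gamma_T)$ and $\E\Phi_c(X^n)\le K\|b_n-c\|_{L^1}+o(1)$. Hence
\[
\int\Phi_b\,d\mu\le\int\Phi_c\,d\mu+K\|b-c\|_{L^1}\le2K\|b-c\|_{L^1}.
\]
Letting $c\to b$ in $L^1$ gives $\Phi_b=0$ $\mu$-a.e.
\end{proof}

\begin{corollary}\label{cor:exist}
Assume \eqref{A}. For every $w\in\mathcal W$, there is an admissible flow of $(b,w)$ with densities bounded by $M$.
\end{corollary}

\begin{proof}
Let $b_n\in L^1_tC^1_x$ be spatial mollifications of $b$, and solve $\Psi_t(x)=x+\int_0^tb_n(s,\Psi_s(x))\,ds+w_t$. Each $\Psi_t$ is a diffeomorphism, and the density of $(\Psi_t)_\#\Leb d$ satisfies
\[
\log\rho_t(\Psi_t(x))=-\int_0^t\div b_n(s,\Psi_s(x))\,ds\le\log M .
\]
Integrating in $x$ gives equality in \eqref{ent} for $b_n$. Now apply Proposition \ref{prop:comp}.
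\end{proof}

\subsection{Uniqueness of admissible flows}
We assume \eqref{A} throughout. By a \emph{solution} we mean a bounded, weakly-$*$ continuous map $[0,T]\ni t\mapsto u_t\in L^\infty(\T^d)$ with $\partial_tu+\div(bu)=0$ in distributions. The $BV$ regularity enters only through Ambrosio's renormalisation theorem \cite[Theorem 3.5]{Amb}.

\begin{theorem}\label{thm:amb}
Let $a\in L^1_{loc}(\R;BV(\T^d;\R^d))$ with $\div a\in L^1_{loc}(\R\times\T^d)$. If $u$ is bounded and $\partial_tu+\div(au)=0$, then for every $\beta\in C^1(\R)$,
\[
\partial_t\beta(u)+\div(a\beta(u))=(\beta(u)-u\beta'(u))\div a .
\]
\end{theorem}

\begin{lemma}\label{lem:mono}
Let $u$ be a solution and $0\le s\le t\le T$. Let $F(r)=\|u_r\|_1$ or, if $u\ge0$, let $F=\Ent_u$. Then $F$ is lower semicontinuous, and:
\begin{enumerate}
\item $F(s)\le F(t)$ if $(s,t]\cap\Sigma^-=\emptyset$;
\item $F(t)\le F(s)$ if $[s,t)\cap\Sigma^+=\emptyset$.
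\end{enumerate}
\end{lemma}

\begin{proof}
Lower semicontinuity follows from convexity and the weak continuity of $u$.

Let $[r,r']$ be regular. Outside this interval, replace $b$ by $0$, and $u$ by $u_r$ on the left and by $u_{r'}$ on the right. By weak continuity, the continuity equation then holds on $\R\times\T^d$. Testing the identity of Theorem \ref{thm:amb} with functions of time gives
\[
\int\beta(u_{r'})\,dx-\int\beta(u_r)\,dx=\int_r^{r'}\!\!\int(\beta(u)-u\beta'(u))\div b .
\]
Take $\beta(z)=\sqrt{z^2+\e^2}$, respectively $\beta(z)=(z+\e)\log(z+\e)$ for $z\ge0$. As $\e\downarrow0$, the function $\beta-z\beta'$ converges to $0$, respectively to $-z$, uniformly on the range of $u$. In both cases we get $F(r)=F(r')$.

For (i), the set $\{r\in[s,t]:F(r)\le F(t)\}$ is closed and contains $t$. Let $r_0$ be its minimum. If $r_0>s$, then $r_0\notin\Sigma^-$, so $F$ is constant on some $[r_0-\delta,r_0]$. This contradicts minimality. The proof of (ii) is symmetric.
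\end{proof}

\begin{lemma}\label{lem:det}
Let $\mu$ be a probability measure concentrated on integral curves of $b$, with $(e_r)_\#\mu\le K\Leb d$ for all $r$. If $(0,t]\cap\Sigma^-=\emptyset$, then $\gamma|_{[0,t]}$ coincides $\mu$-a.e.\ with a Borel function of $\gamma(t)$. If $[t,T)\cap\Sigma^+=\emptyset$, the same holds for $\gamma|_{[t,T]}$.
\end{lemma}

\begin{proof}
We prove the first claim, the second being symmetric. Fix $s<t$ and $\phi\in C(\T^d)$. Let $\psi(\gamma(t))$ be the conditional expectation of $\phi(\gamma(s))$ given $\gamma(t)$, and put $g(\gamma):=\phi(\gamma(s))-\psi(\gamma(t))$. The densities $u_r$ of $(e_r)_\#(g\mu)$ form a solution, and $u_t=0$. By Lemma \ref{lem:mono}, $u_s=0$. Therefore
\[
\int g^2\,d\mu=\int\phi\,u_s\,dx-\int\psi\,u_t\,dx=0 .
\]
Countably many functions $\phi(\gamma(s))$ generate the Borel $\sigma$-algebra of $C([0,t];\T^d)$. Hence the conditional law of $\gamma|_{[0,t]}$ given $\gamma(t)$ is almost surely a Dirac mass.
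\end{proof}

\begin{proposition}\label{prop:uniq}
Assume \eqref{A} and \eqref{O}. For every $w\in\mathcal W$, there is at most one admissible flow of $(b,w)$.
\end{proposition}

\begin{proof}
The map $\gamma\mapsto\gamma-w$ sends admissible flows of $(b,w)$ to admissible flows of $(b^w,0)$, where $b^w(t,x):=b(t,x+w_t)$. The field $b^w$ satisfies \eqref{A} and has the same singular times as $b$. So we may take $w=0$.

Let $\eta^1,\eta^2$ be admissible flows, with densities $\rho^1,\rho^2\le K$. Put $\mu:=\frac12(\eta^1+\eta^2)$ and $\rho:=\frac12(\rho^1+\rho^2)$. Since $(z\log z)''\ge1/K$ on $(0,K]$, inequality \eqref{ent} gives
\begin{equation}\label{convex}
\Ent_\rho(t)\le-\frac1{8K}\|\rho^1_t-\rho^2_t\|_2^2\qquad\forall t\in[0,T].
\end{equation}
We apply Lemma \ref{lem:det} to $\mu$, so that the Borel functions it provides serve for both $\eta^1$ and $\eta^2$.

\textbf{Step 1.} (Before merging) Suppose that $(0,t]\cap\Sigma^-=\emptyset$. Lemma \ref{lem:mono} gives $\Ent_\rho(t)\ge\Ent_\rho(0)=0$. By \eqref{convex}, we have $\Ent_\rho(t)=0$ and $\rho^1_t=\rho^2_t$. By Lemma \ref{lem:det}, the path $\gamma|_{[0,t]}$ has the same law under $\eta^1$ and $\eta^2$. This concludes the proof if $\Sigma^-=\emptyset$. Otherwise, let $\tau:=\inf\Sigma^-$.

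\textbf{Step 2.} (The case $\tau\in\Sigma^-$) Here $\tau>0$, and Step 1 applies to every $t<\tau$. By continuity of the paths, the two laws of $\gamma|_{[0,\tau]}$ agree. By \eqref{O}, we have $[\tau,T)\cap\Sigma^+=\emptyset$, so the rest of the path is a function of $\gamma(\tau)$. Hence $\eta^1=\eta^2$.

\textbf{Step 3.} (The case $\tau\notin\Sigma^-$) Here $\tau<T$, and Step 1 applies to $t=\tau$. Thus $\Ent_\rho(\tau)=0$, and $\gamma|_{[0,\tau]}$ is a function of $\gamma(\tau)$. Lower semicontinuity and \eqref{convex} give $\|\rho^1_t-\rho^2_t\|_2\to0$ as $t\downarrow\tau$.

For $t>\tau$, condition \eqref{O} gives $[t,T)\cap\Sigma^+=\emptyset$. By Lemma \ref{lem:det}, the two laws of $\gamma|_{[t,T]}$ then differ in total variation by at most $\|\rho^1_t-\rho^2_t\|_1$. Letting $t\downarrow\tau$, the two laws of $\gamma|_{[t',T]}$ agree for every $t'>\tau$, and hence for $t'=\tau$. Therefore $\eta^1=\eta^2$.
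\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\textbf{Step 1.} (Parts (i) and (ii)) Existence, uniqueness and the bound $M$ come from Corollary \ref{cor:exist} and Proposition \ref{prop:uniq}. Continuity in $w$ and part (ii) then follow from Proposition \ref{prop:comp}. If $a=b$ a.e., boundedness of the densities gives $\int_0^T|a-b|(s,\gamma(s))\,ds=0$ for $\eta^w$-a.e.\ $\gamma$. So $\eta^w$ is also the admissible flow of $(a,w)$.

\textbf{Step 2.} (Part (iii)) Let $b_n$ be as in Corollary \ref{cor:exist}. Let $X^{\nu,n}$ solve \eqref{SDE} with drift $b_n$ and with $X_0$ uniform and independent of $W$. Its conditional law given $W=w$ is an admissible flow of $(b_n,\nu w)$, with densities bounded by $M$. By Propositions \ref{prop:comp} and \ref{prop:uniq}, this law converges to $\eta^{\nu w}$ for every $w$. By dominated convergence, $(X^{\nu,n},W)$ converges in law to a pair $(X^\nu,W)$ with law $\eta^{\nu w}(d\gamma)\mathbb W(dw)$.

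This pair satisfies \eqref{SDE}. For $s<t$, the increment $W_t-W_s$ is independent of $(X^{\nu,n}_r,W_r)_{r\le s}$, and independence is preserved by convergence in law. Thus $(X^\nu,W)$ is a weak solution. Averaging over $w$ and using the convexity of $z\log z$ shows that $X^\nu$ is admissible, with densities bounded by $M$. If $b\in L^2$, this bound implies \eqref{energy}, and uniqueness in law was recalled in Section \ref{sec:review}.

Part (ii) gives $\Law(X^\nu)\to\eta$. For continuous $f$, \eqref{quenched} is the continuity of $w\mapsto\eta^w$ at $0$. It extends to $f\in L^1$ by density, since all the initial marginals equal $\Leb d$.

\textbf{Step 3.} (Part (iv)) Both claims of Lemma \ref{lem:det} apply at $t_*$, which yields $\{\gamma_y\}$. Given $\e>0$, Lusin's theorem provides a compact $H\subset\T^d$ on which $y\mapsto\gamma_y$ is continuous, with $\Leb d(\T^d\setminus H)<\e$. The set
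\[
\{\gamma:\ \gamma(t_*)\in H,\ \mathsf d(\gamma,\gamma_{\gamma(t_*)})\ge\e\}
\]
is closed and $\eta$-negligible. So the probability that it contains $X^n$ tends to zero. Since $\P(X^n_{t_*}\notin H)\le C\e$ uniformly in $n$, the claim follows.
\end{proof}

\section{Non-uniqueness when merging precedes branching}\label{sec:sharp}

\subsection{Construction of the vector field}
Fix $k_0\ge7$ with $2^{-k_0}<\min(t_-,T-t_+)$, and set
\[
\delta_k:=2^{-k^3},\qquad\theta_k:=2^{-k},\qquad\tau_k:=2^{-10k},\qquad a_k:=t_--2^{-k},\qquad a_k':=t_++2^{-k}.
\]
Let $I_k:=[a_k,a_k+\tau_k]$ and $I'_k:=[a'_k-\tau_k,a'_k]$. Let $i(k)\in\{1,2\}$ have the parity of $k$.

Put $\sigma(z):=(-1)^{\lfloor z\rfloor}$, and let $\sigma_k$ be its mollification at scale $\theta_k$. Then $\sigma_k(z+1)=-\sigma_k(z)$, $|\sigma_k|\le1$ and $|\sigma_k'|\le C/\theta_k$. Moreover $\sigma_k(z)=\sigma(z)$ when $\dist(z,\Z)\ge\theta_k$. Fix a nonnegative $\psi\in C_c^\infty((0,1))$ with integral one. For $k\ge k_0$ and $t\in I_k$, define
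\[
b(t,x):=\frac{\delta_{k-1}}{2\tau_k}\,\psi\Big(\frac{t-a_k}{\tau_k}\Big)\,\sigma_k\Big(\frac{x_{i(k)}}{\delta_k}\Big)\,\mathbf e_{i(k-1)},\qquad b(t_-+t_+-t,x):=-b(t,x),
\]
where $(\mathbf e_i)$ is the canonical basis. Set $b=0$ at all other times.

This vector field is periodic and divergence-free. It vanishes on $[t_-,t_+]$ and is smooth away from $t_\pm$. The $C^\alpha$ norm of its $k$-th block is at most
\[
C\delta_{k-1}\tau_k^{-1}\big(\tau_k^{-\alpha}+(\theta_k\delta_k)^{-\alpha}\big)\le 2^{-(1-\alpha)k^3+Ck^2},
\]
which is summable for every $\alpha<1$.

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Let $X$ be the solution of \eqref{SDE} with $X_0$ uniform, lifted to $\R^d$. Modulo $\Z^d$, it is uniform at all times. Define
\[
\xi^k_t:=\frac{X_t\cdot\mathbf e_{i(k)}}{\delta_k},\qquad D_k:=\int_{I_k\cup I_k'}b(s,X_s)\cdot\mathbf e_{i(k-1)}\,ds,\qquad\text{so that }|D_k|\le\delta_{k-1}.
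\]
On $I_k$ and on $I_k'$, the process $\xi^k$ has no drift. We shall use the following consequence of the Fourier expansion. If $f$ is $2$-periodic with mean zero, $|f|\le1$, and $N$ is a standard Gaussian variable, then
\begin{equation}\label{gauss}
\sup_z|\E f(z+\sqrt v\,N)|\le Ce^{-v}\qquad\forall v\ge0 .
\end{equation}

\textbf{Step 1.} (Propagation to larger scales) Consider the events
\[
G_k:=\{\dist(\xi^k_{a_k},\Z)\ge4\theta_k\},\qquad N_k:=\Big\{\nu\sup_{s,t}|W_t-W_s|\le\theta_k\delta_k\Big\}.
\]
We have $N_{k+1}\subset N_k$ and $\sum_{k\ge m}\P(G_k^c)\le16\theta_m$. On $N_k$, we have $|\xi^k_s-\xi^k_{a_k}|\le\theta_k$ for $s\in I_k$. Between $I_k$ and $I'_k$, the drift displaces the coordinate $i(k)$ by $D_{k+1}+D_{k+3}+\cdots$, and $\sum_{j\ge k+3}|D_j|\le\theta_k\delta_k$. So on $N_k$ we also have
\[
|\xi^k_s-\xi^k_{a_k}-D_{k+1}/\delta_k|\le2\theta_k\qquad\text{for }s\in I_k' .
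\]
Consequently, on $G_k\cap N_k$,
\begin{equation}\label{prop}
|D_{k+1}|\le\theta_k\delta_k\ \Longrightarrow\ D_k=0,\qquad\qquad|D_{k+1}|=\delta_k\ \Longrightarrow\ |D_k|=\delta_{k-1}.
\end{equation}
Indeed, in both cases $\sigma_k(\xi^k)$ is constant and equal to $\pm1$ on each of $I_k$ and $I_k'$. The two signs agree in the first case and are opposite in the second.

\textbf{Step 2.} (A sequence along which particles return) Take $\nu=\nu_K:=4^{-K}\delta_K$ and let $K\to\infty$. Then $\P(N_K)\to1$. The contribution of $I_{K+1}$ to $D_{K+1}$ is
\[
\frac{\delta_K}2\int_0^1\psi(r)\,\sigma_{K+1}\big(\xi^{K+1}_{a_{K+1}}+\lambda B_r\big)\,dr,\qquad\lambda:=\frac{\nu_K\sqrt{\tau_{K+1}}}{\delta_{K+1}},
\]
where $B$ is a standard Brownian motion independent of $\xi^{K+1}_{a_{K+1}}$. By the Markov property and \eqref{gauss}, the integral has second moment at most $C\iint e^{-\lambda^2|r-r'|}dr\,dr'\le C\lambda^{-2}$. The same bound holds on $I'_{K+1}$. Therefore
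\[
\E|D_{K+1}|\le C\delta_K/\lambda\le C\,2^{7K}\delta_{K+1}=o(\theta_K\delta_K).
\]

Fix $m\ge k_0$. By \eqref{prop}, with probability at least $1-16\theta_m-o(1)$ we have $D_k=0$ for all $m\le k\le K$. On this event,
\[
|X_{a_m'}-X_{a_m}|\le2\delta_K+\nu_K|W_{a'_m}-W_{a_m}|.
\]
Let $\mu$ be a limit point of the laws along $(\nu_K)$. By Proposition \ref{prop:comp}, it exists and is concentrated on integral curves. We have shown that $\mu(\gamma(a_m')=\gamma(a_m))\ge1-16\theta_m$. Outside $(a_m,a_m')$, the field is smooth and odd under time reflection. So an integral curve with $\gamma(a_m')=\gamma(a_m)$ retraces its steps, and $\gamma(T)=\gamma(0)$. Letting $m\to\infty$ gives
\begin{equation}\label{return}
\mu(\gamma(T)=\gamma(0))=1 .
\end{equation}

\textbf{Step 3.} (A sequence along which they do not) Take $\nu=\nu_K':=2^K\delta_K$. Then $\P(N_{K-1})\to1$. Put $c_K:=a'_K-\tau_K$. On each of $I_K$ and $I_K'$, the oscillation of $\xi^K$ is of order $\nu_K'\sqrt{\tau_K}/\delta_K=2^{-4K}=o(\theta_K)$. Also, $\xi^K_{a_K}$ and $\xi^K_{c_K}$ are uniform modulo $1$. Hence, with probability tending to one,
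\[
D_K=\tfrac12\delta_{K-1}\big(\sigma(\xi^K_{a_K})-\sigma(\xi^K_{c_K})\big).
\]
The drift vanishes on $[a'_{K+1},c_K]$, an interval of length at least $2^{-K-2}$. Conditionally on the past up to time $a'_{K+1}$, the variable $\xi^K_{c_K}$ is therefore Gaussian with variance at least $2^{K-2}$. By \eqref{gauss}, $\E[\sigma(\xi^K_{a_K})\sigma(\xi^K_{c_K})]\to0$. Thus $\P(|D_K|=\delta_{K-1})\to1/2$.

By \eqref{prop}, we have $|D_{k_0}|=\delta_{k_0-1}$ with probability at least $\frac12-16\theta_{k_0}-o(1)\ge\frac38-o(1)$. Now
\[
(X_T-X_0-\nu_K'W_T)\cdot\mathbf e_{i(k_0-1)}=D_{k_0}+D_{k_0+2}+\cdots,\qquad\sum_{j\ge k_0+2}|D_j|\le\tfrac14\delta_{k_0-1}.
\]
So every limit point $\mu'$ along $(\nu'_K)$ gives mass at least $3/8$ to the closed set where $\dist(\gamma(T),\gamma(0))\ge\delta_{k_0-1}/2$. By \eqref{return}, $\mu'\ne\mu$.
\end{proof}

\section{Dependence on the initial datum}\label{sec:point}

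In this section $d=2$, $T=1/2$, $t_k:=2^{-k}$ and $b=b_{DP}$. This vector field is divergence-free, satisfies $|b|\le2$, and lies in $L^1_{loc}((0,T];BV)$. The following properties hold for every $k\ge1$ and are checked in Section \ref{sec:dep}.
\begin{itemize}
\item[(D1)] On $(t_{k+1},t_k]$, the field is $2^{1-k}\Z^2$-periodic. It vanishes outside a union of disjoint open squares, whose boundaries lie on the dyadic grid of mesh $2^{-k-1}$. On each square it has a measure-preserving flow, Lipschitz in time and space, which extends to the closed square and preserves its boundary. The spatial Lipschitz constant is bounded independently of $k$.
\item[(D2)] The flow map $F_k$ from time $t_{k+1}$ to time $t_k$ permutes the dyadic squares of side $2^{-j}$, for every $j\ge k+1$.
\item[(D3)] The chessboards $\chi_k(x):=(-1)^{k+\lfloor2^kx_1\rfloor+\lfloor2^kx_2\rfloor}$ satisfy $\chi_k\circ F_k=\chi_{k+1}$.
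\end{itemize}

Let $P^\nu_{s,t}h(x):=\E[h(X^\nu_t)\mid X^\nu_s=x]$ and $S_\e h(x):=\E h(x+\e G)$. These operators preserve the mean and are contractions of every $L^p$. We use standard parabolic theory for bounded drifts. For $h\in L^2$, the function $g(s)=P^\nu_{s,t}h$ is the solution in $C_sL^2_x\cap L^2_sH^1_x$ of
\begin{equation}\label{kolm}
\partial_sg+b\cdot\nabla g+\tfrac{\nu^2}2\Delta g=0,\quad g(t)=h,\qquad\text{and}\qquad\frac d{ds}\|g\|_2^2=\nu^2\|\nabla g\|_2^2 .
\end{equation}
If $h\in H^1$, then $g\in H^1_sL^2_x\cap L^2_sH^2_x\subset C_sH^1_x$.

\subsection{Two estimates on the transition operators}
The first estimate says that noise is negligible at times much larger than $\nu^2$.

\begin{lemma}\label{lem:visc}
Let $m\ge1$, and let $h_1$ be constant on the dyadic squares of side $2^{-1-m}$, with $|h_1|\le1$. Define $h_{k+1}:=h_k\circ F_k$. Then
\[
\|P^\nu_{t_k,T}h_1-h_k\|_2\le C_m(2^k\nu^2)^{1/4}\qquad\forall k\ge1,\ \nu>0 .
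\]
\end{lemma}

\begin{proof}
Put $\lambda:=2^{k/2}\nu$. By contractivity and summation of a geometric series, it is enough to prove
\begin{equation}\label{onestep}
\|P^\nu_{t_{k+1},t_k}h_k-h_k\circ F_k\|_2^2\le C_m\lambda .
\end{equation}
We may assume that $\lambda\le1$. By (D2), $h_k$ is constant on the squares of the dyadic grid $\mathcal G$ of mesh $2^{-k-m}$. The function $\tilde h:=h_k\min\{1,2^k\dist(\cdot,\mathcal G)/\lambda\}$ is Lipschitz, and
\[
\|\tilde h-h_k\|_2^2\le C_m\lambda,\qquad\|\nabla\tilde h\|_2^2\le C_m4^k/\lambda .
\]
For $s\in[t_{k+1},t_k]$, let $q(s)$ be the composition of $\tilde h$ with the flow of $b$ from $s$ to $t_k$. As $\tilde h$ vanishes on the boundaries of the squares in (D1), $q$ is Lipschitz in time and space. It solves $\partial_sq+b\cdot\nabla q=0$, and $\|\nabla q(s)\|_2^2\le C_m4^k/\lambda$.

With $g(s):=P^\nu_{s,t_k}\tilde h$, equation \eqref{kolm} and $\div b=0$ give
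\[
\frac d{ds}\|g-q\|_2^2=\nu^2\int\nabla g\cdot(\nabla g-\nabla q)\,dx\ge-\frac{\nu^2}4\|\nabla q\|_2^2 .
\]
Since $g=q$ at time $t_k$, we obtain $\|g(t_{k+1})-\tilde h\circ F_k\|_2^2\le C_m\nu^22^k/\lambda=C_m\lambda$. Replacing $\tilde h$ by $h_k$ in both terms costs at most $2\|\tilde h-h_k\|_2$ in norm, which proves \eqref{onestep}.
\end{proof}

The second estimate says that the remaining time, of order $\nu^2$, does not erase the chessboard.

\begin{lemma}\label{lem:memory}
For every $L>0$, there is $c>0$ such that $\|S_\e P^\nu_{0,T}\chi_1\|_2\ge c$ for all small $\nu$ and all $0\le\e\le L\nu^2$.
\end{lemma}

\begin{proof}
Let $g(s):=P^\nu_{s,T}\chi_1$, and let $N:=\|\nabla g\|_2^2/\|g\|_2^2$ wherever $g\neq0$.

\textbf{Step 1.} (A good time) Fix $A$ with $C_1A^{-1/4}\le1/2$, where $C_1$ is the constant of Lemma \ref{lem:visc} for $m=1$. For small $\nu$, choose $k\ge2$ with $A\nu^2\le t_k<2A\nu^2$. By (D3) and Lemma \ref{lem:visc}, we have $\|g(t_k)\|_2\ge1/2$. By \eqref{kolm}, $\|g\|_2\ge1/2$ on $[t_k,2t_k]$, and $\nu^2\int_{t_k}^{2t_k}\|\nabla g\|_2^2\le1$. So there is a time $s_0\le4A\nu^2$ with
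\[
\|g(s_0)\|_2\ge\tfrac12,\qquad N(s_0)\le\frac4{A\nu^4}.
\]

\textbf{Step 2.} (The Dirichlet quotient) Put $R:=\Delta g+Ng$, which is orthogonal to $g$. For $s<s_0$, and as long as $g\ne0$,
\[
-\frac{dN}{ds}=\frac{2\langle\partial_sg,R\rangle}{\|g\|_2^2}=\frac{-\nu^2\|R\|_2^2-2\langle b\cdot\nabla g,R\rangle}{\|g\|_2^2}\le\frac{\|b\cdot\nabla g\|_2^2}{\nu^2\|g\|_2^2}\le\frac{4N}{\nu^2}.
\]
Hence $N\le4e^{16A}/(A\nu^4)$. Since $\frac d{ds}\log\|g\|_2^2=\nu^2N$, we get $\|g\|_2^2\ge\frac14\exp(-16e^{16A})$. In particular $g$ never vanishes, and both bounds hold at $s=0$.

\textbf{Step 3.} (Smoothing) By Parseval's identity and Jensen's inequality,
\[
\|S_\e g(0)\|_2^2=\sum_{\ell\in\Z^2}e^{-4\pi^2\e^2|\ell|^2}|\hat g(0,\ell)|^2\ge\|g(0)\|_2^2\,e^{-\e^2N(0)} .
\]
As $\e^2N(0)\le4L^2e^{16A}/A$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dep}}

\begin{proof}[Proof of (i)]
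\textbf{Step 1.} (Reduction to the final position) Put $\bar Ph(x):=\int h(\gamma(T))\,\eta_x(d\gamma)$. This operator is a contraction of every $L^p$. By Theorem \ref{thm:main} and density, $P^\nu_{0,T}h\to\bar Ph$ weakly in $L^2$ for every $h\in L^2$.

Let $\Phi$ be bounded and Lipschitz on $\Gamma_T$. Let $h(y):=\Phi(\gamma_y)$, where $\{\gamma_y\}$ is given by Theorem \ref{thm:main}(iv) with $t_*=T$. Then $\int\Phi\,d\eta_x=\bar Ph(x)$ for a.e.\ $x$. The measure $\int Q_{n,x}\,dx$ is the law of $X^{\nu_n}$ with uniform initial datum, so
\[
\int_{\T^2}\Big|\int\Phi\,dQ_{n,x}-S_{\e_n}P^{\nu_n}_{0,T}h(x)\Big|\,dx\le\E\big|\Phi(X^{\nu_n})-\Phi(\gamma_{X^{\nu_n}_T})\big|\to0 .
\]
Countably many such $\Phi$ determine narrow convergence. It therefore suffices to prove that $S_{\e_n}P^{\nu_n}_{0,T}h\to\bar Ph$ in $L^1$. By density and contractivity, we may take $h=h_1$ as in Lemma \ref{lem:visc}.

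\textbf{Step 2.} (Small times) Let $p_\e$ be the kernel of $S_\e$, so that $\|\nabla p_\e\|_1\le C/\e$. For $|f|\le1$ and $X_0$ uniform, invariance of $\Leb2$ gives
\[
S_\e(P^\nu_{0,t}f-f)(x)=\E\big[(p_\e(X_0-x)-p_\e(X^\nu_t-x))f(X^\nu_t)\big].
\]
The $L^1$ norm of this function is at most $C(t+\nu\sqrt t)/\e$. Taking $t=t_k$ and $f=h_k$, and using Lemma \ref{lem:visc}, we get
\[
\|S_\e(P^\nu_{0,T}h_1-h_k)\|_1\le C_m(2^k\nu^2)^{1/4}+C\,\frac{2^{-k}+\nu2^{-k/2}}\e .
\]
Letting $\nu\downarrow0$ with $k$ and $\e$ fixed gives $\|S_\e(\bar Ph_1-h_k)\|_1\le C2^{-k}/\e$.

Now put $r_n:=\nu_n^2/\e_n\to0$, and choose $k$ with $\nu_n\sqrt{\e_n}\le2^{-k}<2\nu_n\sqrt{\e_n}$. The two bounds yield
\[
\|S_{\e_n}(P^{\nu_n}_{0,T}h_1-\bar Ph_1)\|_1\le C_m\big(r_n^{1/8}+r_n^{1/2}+r_n^{3/4}\big)\to0 .
\]
Finally, $S_{\e_n}\bar Ph_1\to\bar Ph_1$ in $L^1$ because $\e_n\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
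Passing to a subsequence, we may assume that $\e_n\le L\nu_n^2$. Put $f_n:=S_{\e_n}P^{\nu_n}_{0,T}\chi_1$. For large $n$, Lemma \ref{lem:memory} gives $\|f_n\|_2\ge c$.

Choose $j=j_n$ with $\nu_n\le2^{-j}<2\nu_n$, and put $\tilde f_n:=S_{\e_n}P^{\nu_n}_{0,t_j}\chi_j$. By Lemma \ref{lem:visc}, $\|f_n-\tilde f_n\|_2\le C\nu_n^{1/4}$. The function $\tilde f_n$ is bounded by $1$ and has mean zero. By (D1), it is $2^{1-j_n}\Z^2$-periodic. As the period tends to zero, both $\tilde f_n$ and $\tilde f_n^2-\|\tilde f_n\|_2^2$ tend to zero weakly-$*$. Consequently,
\begin{equation}\label{osc}
f_n\to0\ \text{ weakly in }L^2,\qquad\liminf_{n\to\infty}\int_Ef_n^2\,dx\ge c^2\Leb2(E)\quad\text{for every Borel set }E .
\end{equation}

Let $E$ be the Borel set of those $x$ for which $Q_{n,x}$ converges. For $\phi\in C(\T^2)$, the functions $S_{\e_n}P^{\nu_n}_{0,T}\phi(x)=\int\phi(\gamma(T))\,Q_{n,x}(d\gamma)$ converge boundedly on $E$, and hence in $L^2(E)$. Approximating $\chi_1$ in $L^2$ by continuous functions shows that $(f_n)$ is Cauchy in $L^2(E)$. By the first part of \eqref{osc}, its limit is zero. The second part then forces $\Leb2(E)=0$.
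\end{proof}

\subsection{Construction of the Depauw vector field}\label{sec:dep}
We use the version of the field of \cite{Dep} given in \cite{DG,P2}, normalised to be $\Z^2$-periodic. On $\R^2$, let
\[
v(x):=\begin{cases}(0,4x_1)&\text{if }|x_2|<|x_1|<1/2,\\(-4x_2,0)&\text{if }|x_1|<|x_2|<1/2,\\0&\text{otherwise.}\end{cases}
\]
This is the perpendicular gradient of $2\min(|x|_\infty,1/2)^2$. It is divergence-free, of bounded variation and bounded by $2$. With $\Lambda:=\{y\in\Z^2:y_1+y_2\text{ even}\}$, define
\[
b_{DP}(t,x):=\sum_{y\in\Lambda}v(2^kx-y)\qquad\text{for }t\in(t_{k+1},t_k],\ k\ge1 .
\]

The flow of $v$ moves points along the curves $|x|_\infty=r<1/2$ at speed $4r$. At each time it is the $1$-homogeneous extension of an arclength translation of the boundary of a square. It is therefore measure-preserving and Lipschitz in time and space, uniformly on bounded time intervals. Since $2\Z^2\subset\Lambda$, property (D1) follows by scaling.

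At time $1/2$, the flow of $v$ is a quarter turn. So $F_k$ rotates each square $2^{-k}(y+(-\frac12,\frac12)^2)$ with $y\in\Lambda$ by $\pi/2$ about its centre, and is the identity elsewhere. This gives (D2).

For (D3), write $2^kx=y+z$ with $y\in\Z^2$ and $|z|_\infty<1/2$. Almost everywhere,
\[
\chi_k(x)=(-1)^{k+y_1+y_2}\operatorname{sgn}(z_1z_2),\qquad\chi_{k+1}(x)=(-1)^{k+1}\operatorname{sgn}(z_1z_2).
\]
The map $F_k$ reverses the sign of $z_1z_2$ when $y_1+y_2$ is even, and preserves it otherwise. In both cases $\chi_k\circ F_k=\chi_{k+1}$.

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{BB} R. Bafico and P. Baldi, \emph{Small random perturbations of Peano phenomena}, Stochastics \textbf{6} (1982), 279--292.

\bibitem{BT} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Ration. Mech. Anal. \textbf{50} (1973), 10--25.

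\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE \textbf{9} (2023).

\bibitem{DG} C. De Lellis and V. Giri, \emph{Smoothing does not give a selection principle for transport equations with bounded autonomous fields}, Ann. Math. Qu\'e. \textbf{46} (2022), 27--39.

\bibitem{Dep} N. Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 249--252.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{FF} E. Fedrizzi and F. Flandoli, \emph{Pathwise uniqueness and continuous dependence of SDEs with non-regular drift}, Stochastics \textbf{83} (2011), 241--257.

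\bibitem{Gal} L. Galeati, \emph{Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier--Stokes revisited}, J. Math. Pures Appl. (2025).

\bibitem{GGS} L. Galeati, F. Giovagnini and M. Sorella, \emph{Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations}, arXiv:2606.07096 (2026).

\bibitem{HT} L. Huysmans and E. S. Titi, \emph{Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation}, J. Math. Pures Appl. \textbf{198} (2025).

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{KR} N. V. Krylov and M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields \textbf{131} (2005), 154--196.

\bibitem{MPS} G. Mescolini, J. Pitcho and M. Sorella, \emph{On vanishing diffusivity selection for the advection equation}, Ann. Mat. Pura Appl. (2025).

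\bibitem{P1} J. Pitcho, \emph{On the stochastic selection of integral curves of a rough vector field}, Proc. Edinb. Math. Soc. (2026); arXiv:2407.02364.

\bibitem{P2} J. Pitcho, \emph{On the zero-noise limit for SDE's singular at the initial time}, NoDEA Nonlinear Differential Equations Appl. \textbf{33} (2026), Paper No. 1; arXiv:2503.22905.

\bibitem{P3} J. Pitcho, \emph{On the unique Markovian selection of integral curves of a vector field singular over a countable set of times}, arXiv:2612.05812 (2026).

\bibitem{Ver} A. Yu. Veretennikov, \emph{Criteria for the existence of a strong solution of a stochastic equation}, Teor. Veroyatnost. i Primenen. \textbf{27} (1982), 417--424.

\end{thebibliography}

\end{document}
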